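\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bJ}{\mathbf J}
\newcommand{\Ag}{\mathsf A_g}
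\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Class numbers and intermediate Jacobians]{Class numbers and the Schottky problem\\ for intermediate Jacobians\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction for an abelian variety with an automorphism, or for a family of abelian varieties, to be the total intermediate Jacobian of a smooth projective variety of Hodge level one. It holds in every dimension, is invariant under isogeny, and lies in a group whose order is the relative class number of a cyclotomic field. For abelian varieties with complex multiplication by a root of unity of prime order, it is the only obstruction to an equivariant realization up to isogeny. We deduce that any generically finite parametrization of the moduli space $\Ag$ by such intermediate Jacobians has degree divisible by an explicit integer $N_g$, where $N_g>1$ for $g\geq 11$ and $\log N_g=g\log g+O(g)$.

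As applications, we show that no family satisfying a generic Torelli theorem dominates $\Ag$ when $g\geq 11$, we extend the obstruction to Jacobians of semi-orthogonal components, and we obtain a congruence for automorphisms of rationally connected threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Bernardara and Tabuada \cite{BT} showed how to recover a polarized intermediate Jacobian from a semi-orthogonal component of the derived category. Their theorem concerns the class of \emph{verepresentable} varieties, of which few examples are known beyond dimension three. Every abelian variety is the Jacobian of a noncommutative motive in the sense of Marcolli--Tabuada \cite{MT}, but those which come from verepresentable varieties appear to be special. This suggests the inverse problem.

\smallskip
\noindent{\bf Question:} {\it Which abelian varieties are intermediate Jacobians, if no bound is imposed on the dimension of the underlying variety?}
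\smallskip

For curves this is the Schottky problem. Its variants up to isogeny and up to direct factors were recently studied in \cite{dGFS,EGFS}. Those works use the geometry of curves. The purpose of this article is to obtain restrictions which hold in all dimensions at once.

\subsection*{Varieties of level one}
A smooth projective complex variety $Y$, possibly disconnected, is said to have \emph{level one} if $h^{p,q}(Y)=0$ whenever $|p-q|\geq 2$. Equivalently, the Hochschild homology of $\cD^b(Y)$ is concentrated in degrees $-1,0,1$. In this case all the intermediate Jacobians of $Y$ are abelian varieties. Their product is the \emph{total Jacobian} $\bJ(Y)$. We consider it up to isogeny, so that it is determined by
\[
H^1(\bJ(Y),\bbQ)=\bigoplus_i H^{2i+1}(Y,\bbQ)(i).
\]
The following varieties have level one:
\begin{itemize}
\item[(E1)] curves and rationally connected threefolds;
\item[(E2)] cubic fivefolds, and odd-dimensional complete intersections of two or three quadrics;
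\item[(E3)] varieties whose derived category has a semi-orthogonal decomposition into exceptional objects and derived categories of curves;
\item[(E4)] varieties whose rational Chow groups of algebraically trivial cycles are all representable; see Vial \cite[Thm.~4]{Vial}. This includes every verepresentable variety.
\end{itemize}
If $\cY\to S$ is a smooth projective family of level one over a smooth variety, the same formula defines an abelian scheme $\bJ(\cY)\to S$ up to isogeny; see \cite[4.4.3]{Deligne}.

\subsection*{More detailed questions}
Let $\Ag$ be the coarse moduli space of principally polarized abelian varieties of dimension $g$. For $g\leq 3$ it is birational to a moduli space of curves. For $g\leq 5$ its general point is a Prym variety, hence the intermediate Jacobian of a conic bundle \cite{Beauville}. The Prym map onto $\mathsf A_5$ has degree $27$; see Donagi--Smith \cite{DS}. For $g=6$ there is a generically finite parametrization by Prym--Tyurin varieties \cite{ADFIO}. One might hope to continue this list by using varieties of larger and larger dimension. We consider two precise questions.

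\smallskip
\noindent{\bf Question A:} {\it Which automorphisms of abelian varieties are induced, up to isogeny, by automorphisms of varieties of level one?}

\smallskip
\noindent{\bf Question B:} {\it Can $\Ag$ be parametrized birationally, or with small degree, by varieties of level one?}

\subsection*{The Stickelberger lattice}
Let $\ell$ be an odd prime and $\zeta=e^{2\pi i/\ell}$. Denote by $\Lambda_\ell$ the group of odd functions $(\bbZ/\ell)^\times\to\bbZ$ whose values all have the same parity. For $j\in(\bbZ/\ell)^\times$ set
\[
b_j(a)=2\Big\langle \frac{ja}{\ell}\Big\rangle-1,
\]
where $\langle-\rangle$ is the fractional part. The \emph{Stickelberger lattice} $\St_\ell$ consists of the $\bbZ$-linear combinations of the $b_j$ which take integer values. It is a subgroup of $\Lambda_\ell$, whose index is the relative class number $h_\ell^-$ of $\bbQ(\zeta)$; see Lemma~\ref{lem:index}. By Uchida \cite{Uchida}, $h^-_\ell>1$ if and only if $\ell\geq 23$.

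Let $H$ be a rational mixed Hodge structure with an automorphism $\sigma$ of finite order, and let $H_a\subset H_\bbC$ be the eigenspace for $\zeta^a$. The \emph{signature} of $(H,\sigma)$ is the function
\begin{equation}\label{eq:sgn}
\sgn_\ell(H):(\bbZ/\ell)^\times\longrightarrow\bbZ,\qquad a\longmapsto\sum_{p,q}(p-q)\,h^{p,q}(H_a).
\end{equation}
It is odd, additive in exact sequences, and unchanged by Tate twists. For an abelian variety $A$ with an automorphism $\sigma$ of finite order we put $\sgn_\ell(A,\sigma)=\sgn_\ell(H^1(A,\bbQ))$. This belongs to $\Lambda_\ell$, because $\dim H^1(A)_a$ does not depend on $a$.

\section{Statement of results}

By an \emph{arc} in a variety $S$ we mean a smooth algebraic curve $C$, a point $c\in C$, and a morphism $C\setminus\{c\}\to S$. Given a smooth projective family over $S$, an arc determines limit mixed Hodge structures $H^i_{\lim}$. We endow them with the semisimple part of the monodromy, which has finite order.

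\begin{definition}\label{def:St}
An abelian scheme $\cA\to S$ satisfies the \emph{Stickelberger condition} if $\sgn_\ell(H^1_{\lim})\in\St_\ell$ for every odd prime $\ell$ and every arc in $S$. It is a \emph{virtual intermediate Jacobian} if $\cA\times_S\bJ(\cY')$ is isogenous to $\bJ(\cY)$ for some smooth projective families $\cY,\cY'\to S$ of level one.
\end{definition}

\begin{theorem}\label{thm:main1}
Let $\ell$ be an odd prime.
\begin{itemize}
\item[(i)] Let $Y$ be a smooth projective variety with an automorphism $\sigma$ of finite order. Then $\sum_i(-1)^i\sgn_\ell(H^i(Y))\in\St_\ell$. In particular, if $Y$ has level one then $\sgn_\ell(\bJ(Y),\sigma)\in\St_\ell$.
\item[(ii)] For every smooth projective family and every arc in its base, we have $\sum_i(-1)^i\sgn_\ell(H^i_{\lim})\in\St_\ell$. In particular, every virtual intermediate Jacobian satisfies the Stickelberger condition.
\item[(iii)] Let $A$ be an abelian variety of dimension $(\ell-1)/2$ with an automorphism $\sigma$ of order $\ell$. Then $(A,\sigma)$ is equivariantly isogenous to the total Jacobian of a variety of level one with an automorphism of finite order if and only if $\sgn_\ell(A,\sigma)\in\St_\ell$. The variety can then be chosen with odd cohomology in the middle degree only.
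\end{itemize}
\end{theorem}

Item (iii) answers Question A when the automorphism has odd prime order and generates a field of complex multiplication. For a given $\ell$, all such pairs $(A,\sigma)$ are realized if and only if $\ell\leq 19$.

Our main result concerns Question B. Set
\[
N_g=\prod_{\substack{23\leq \ell\leq 2g+1\\ \ell\ \mathrm{prime}}}\ell^{\lceil r_\ell/2\rceil},\qquad r_\ell=\Big\lfloor\frac{2g}{\ell-1}\Big\rfloor .
\]
For instance $N_{11}=23$ and $N_{15}=23\cdot 29\cdot 31$. The exponent of $\ell$ differs from $g/(\ell-1)$ by at most $1$. The estimates of Chebyshev and Mertens therefore give $\log N_g=g\log g+O(g)$.

\begin{theorem}\label{thm:main2}
Let $\cA\to S$ be a principally polarized abelian scheme over a smooth irreducible variety, whose classifying map $S\to\Ag$ is dominant and generically finite of degree $D$. If $\cA$ satisfies the Stickelberger condition, for instance if it is a virtual intermediate Jacobian, then $N_g$ divides $D$.
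\end{theorem}

Thus, for $g\geq 11$, the generic principally polarized abelian variety is not isogenous to the total Jacobian of any variety of level one over an extension of $\bbC(\Ag)$ of degree less than $N_g$. There is no restriction on the dimension or on the Kodaira dimension of that variety. If $S\to\Ag$ has fibers of positive dimension, the theorem applies to each of its multisections.

\begin{remark}[Earlier work]
The Riemann--Roch computation behind Theorem~\ref{thm:main1}(i) is known from the study of determinants of periods; see Saito--Terasoma \cite{ST} and Fres\'an \cite{Fresan}, and compare Maillot--R\"ossler \cite{MR}. For automorphisms of Riemann surfaces, the role of $h^-_\ell$ was found by Ewing \cite{Ewing}. The varieties in item (iii) are toric models of the Fermat quotients underlying Weil's Jacobi sums \cite{Weil}. Abelian stabilizers were used to bound degrees of field extensions by Reichstein--Youssin \cite{RY}. Our contribution is to turn these ideas into an obstruction for the Schottky problem in arbitrary dimension, namely Theorems~\ref{thm:main2} and~\ref{thm:Torelli}.
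\end{remark}

\begin{remark}[What remains open]
The obstruction disappears after a sufficiently ramified base change. We therefore do not settle the opening Question in its absolute form: we do not decide whether every complex abelian variety is a total Jacobian of a variety of level one, once automorphisms and fields of definition are forgotten.
\end{remark}

\medbreak\noindent\textbf{Notations:} Varieties are quasi-projective over $\bbC$. Automorphisms of abelian varieties fix the origin. We write $\bbL$ for the class of $\bb{Q}(-1)$ with trivial automorphism.

\section{Application I: Torelli theorems}

Intermediate Jacobians are most useful for families in which they determine the variety, as in \cite[\S3]{BT}. For $g\geq 11$ such a family cannot fill $\Ag$.

\begin{theorem}\label{thm:Torelli}
Let $\cA\to S$ be a principally polarized abelian scheme over a smooth irreducible variety. Assume that $S\to\Ag$ is dominant, and that its general fiber is birational to a smooth projective rationally connected variety. If the power $\cA^m$ satisfies the Stickelberger condition, then $m$ annihilates $\Lambda_\ell/\St_\ell$ for every odd prime $\ell\leq 2g+1$. In particular, $\cA$ is not a virtual intermediate Jacobian when $g\geq 11$.
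\end{theorem}

\begin{corollary}\label{cor:Torelli}
Let $S$ be an irreducible, locally closed, $\mathrm{PGL}_{M+1}$-stable subvariety of the Hilbert scheme of $\bbP^M$. Assume that it parametrizes smooth varieties of level one, whose odd cohomology lies in the middle degree and has rank $2g\geq 22$. If a general member is determined up to projective equivalence by its principally polarized intermediate Jacobian, then the period map $S\to\Ag$ is not dominant.
\end{corollary}

\begin{proof}
A general fiber of the period map is an orbit of $\mathrm{PGL}_{M+1}$, hence is unirational. Apply Theorem~\ref{thm:Torelli} to the smooth locus of $S$.
\end{proof}

\section{Application II: Semi-orthogonal components}

The ambient variety in the categorical data of \cite{BT} need not have level one. We now allow it to be arbitrary.

Let $\cY,\cZ_1,\dots,\cZ_k$ be smooth projective families over a smooth variety $S$. Suppose that we are given perfect complexes on the products $\cZ_i\times_S\cY$, whose Fourier--Mukai functors are fully faithful on each fiber and yield semi-orthogonal decompositions
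\begin{equation}\label{eq:SOD}
\cD^b(\cY_s)=\langle\cT_s,\cD^b(\cZ_{1,s}),\dots,\cD^b(\cZ_{k,s})\rangle,\qquad s\in S.
\end{equation}
Exceptional objects correspond to the case $\cZ_i=S$. Assume that the Hochschild homology of each $\cT_s$ is concentrated in degrees $-1,0,1$.

For a family $\pi:\cY\to S$ write
\[
\bbV^0(\cY)=\bigoplus_iR^{2i}\pi_*\bbQ(i),\qquad \bbV^1(\cY)=\bigoplus_iR^{2i+1}\pi_*\bbQ(i).
\]
The Mukai vectors of the kernels define morphisms $\bigoplus_i\bbV^\epsilon(\cZ_i)\to\bbV^\epsilon(\cY)$ of variations of Hodge structure, for $\epsilon=0,1$. By additivity of Hochschild homology \cite{Kuznetsov}, these are injective, and their cokernels $\bbV^\epsilon(\cT)$ have only types with $|p-q|\leq 1$. Hence $\bbV^1(\cT)$ is the first cohomology of an abelian scheme $\bJ(\cT)\to S$, well defined up to isogeny.

\begin{proposition}\label{prop:SOD}
The abelian scheme $\bJ(\cT)$ satisfies the Stickelberger condition. Consequently, Theorems~\ref{thm:main2} and~\ref{thm:Torelli} apply to any principally polarized abelian scheme isogenous to it.
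\end{proposition}

\section{Application III: Automorphisms of threefolds}

One component of the Stickelberger condition can be checked by counting eigenvalues.

\begin{proposition}\label{prop:quadratic}
Let $\ell>3$ be a prime congruent to $3$ modulo $4$. Let $Y$ be a smooth projective rationally connected threefold, or more generally a verepresentable variety, of dimension $2n+1$, and let $\sigma$ be an automorphism of $Y$ of finite order. Write $r(a)$ for the multiplicity of $\zeta^a$ on $H^{n+1,n}(Y)$. Then the class number of $\bbQ(\sqrt{-\ell})$ divides
\[
\sum_{a=1}^{\ell-1}\Big(\frac a\ell\Big)\,r(a).
\]
\end{proposition}

\begin{example}
The field $\bbQ(\sqrt{-23})$ has class number $3$. By Lemma~\ref{lem:ppav} below, there is a principally polarized abelian variety of dimension $11$ with an automorphism of order $23$, whose eigenvalues on $H^{1,0}$ have as exponents six quadratic residues and five non-residues. For it the above sum equals $1$. So this pair is not equivariantly isogenous to the intermediate Jacobian of a verepresentable variety of any dimension.
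\end{example}

\section{Background on cyclotomic fields}

We fix an odd prime $\ell$ and put $N=(\ell-1)/2$. An element of $\Lambda_\ell$ with values in $\{\pm1\}$ will be called a \emph{CM type}. Restriction to $\{1,\dots,N\}$ identifies $\Lambda_\ell$ with a subgroup of index $2^{N-1}$ in $\bbZ^N$. It is generated by the CM types, since the differences of CM types generate $2\bbZ^N$.

The first lemma is a form of Iwasawa's index formula \cite{Iwasawa}.

\begin{lemma}\label{lem:index}
A combination $\sum n_jb_j$, with $n_j\in\bbZ$, lies in $\St_\ell$ if and only if $\sum n_jj\equiv0 \pmod\ell$. The group $\St_\ell$ is stable under the substitutions $a\mapsto ja$, and is a subgroup of index $h^-_\ell$ in $\Lambda_\ell$.
\end{lemma}

\begin{proof}
We have $\sum n_jb_j(a)=2\sum n_j\langle ja/\ell\rangle-\sum n_j$. This is an integer exactly when $\sum n_jj\equiv 0\pmod\ell$, and it is then congruent to $\sum n_j$ modulo $2$. Stability under substitutions is clear.

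It remains to compute the index. Since $b_{-j}=-b_j$, the group $\Gamma$ generated by all the $b_j$ is generated by $b_1,\dots,b_N$. For an odd Dirichlet character $\chi$ modulo $\ell$,
\[
\sum_{j=1}^N\chi(j)\,b_j=B_{1,\chi}\,\overline\chi,\qquad\text{where}\quad B_{1,\chi}=\frac1\ell\sum_{a=1}^{\ell-1}\chi(a)\,a.
\]
So $\Gamma$ has covolume $\prod_{\chi\ \mathrm{odd}}|B_{1,\chi}|$ in $\mathbb R^N$. The class number formula \cite[Thm.~4.17]{Washington} reads $h^-_\ell=2\ell\prod_{\chi\ \mathrm{odd}}(-B_{1,\chi}/2)$, so this covolume is $2^{N-1}h_\ell^-/\ell$. Now $\St_\ell$ has index $\ell$ in $\Gamma$, and $\Lambda_\ell$ has covolume $2^{N-1}$.
\end{proof}

The next fact is classical; we include the argument.

\begin{lemma}\label{lem:ppav}
For every CM type $f\in\Lambda_\ell$ there is a principally polarized abelian variety $B$ of dimension $N$, with an automorphism $\sigma$ of order $\ell$ preserving the polarization, such that $\sgn_\ell(B,\sigma)=f$.
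\end{lemma}

\begin{proof}
Let $F=\bbQ(\zeta)$, let $F^+$ be its real subfield, and let $\Phi$ be the set of embeddings $\zeta\mapsto\zeta^a$ with $f(a)=1$. For a fractional ideal $\mathfrak a$, the torus $\bbC^\Phi/\Phi(\mathfrak a)$ with multiplication by $\zeta$ has signature $f$. The different of $F$ is generated by the purely imaginary element $\delta=(\zeta-\zeta^{-1})^{\ell-2}$. Let $\xi\in F$ be purely imaginary. The alternating form $\mathrm{Tr}_{F/\bbQ}(\xi\,\overline x y)$ is $\zeta$-invariant. It is a polarization when the numbers $\mathrm{Im}\,\varphi(\xi)$, for $\varphi\in\Phi$, have the appropriate sign. It is unimodular on $\mathfrak a$ when $\xi\delta\,\mathfrak a\overline{\mathfrak a}=\cO_F$.

Choose $\xi_0$ with the required signs. The extension $F/F^+$ is ramified above $\ell$, so it is not contained in the narrow Hilbert class field of $F^+$. By class field theory, the norm maps the class group of $F$ onto the narrow class group of $F^+$. As $\xi_0\delta\in F^+$, there are an ideal $\mathfrak a$ and a totally positive $u\in F^+$ with $u\xi_0\delta\,\mathfrak a\overline{\mathfrak a}=\cO_F$. Take $\xi=u\xi_0$.
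\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}

For a variety $W$ with an automorphism $\sigma$ of finite order, put
\[
s(W)=\sum_i(-1)^i\sgn_\ell\big(H^i_c(W,\bbQ)\big).
\]
This is additive with respect to $\sigma$-stable stratifications.

Suppose first that $W$ is smooth of pure dimension $n$ and that $\sigma$ generates a free action of $\bbZ/\ell$. Write $W/\sigma=Z\setminus D$, where $Z$ is smooth projective and $D=\sum D_k$ is a simple normal crossing divisor. The $\zeta^a$-eigenspace of $H^*(W,\bbC)$ is the cohomology of the $a$-th power of a local system of rank one on $Z\setminus D$. Let $L_a$ be the Deligne extension of that power with residues in $[0,1)$. Its residue along $D_k$ is $\langle j_ka/\ell\rangle$, for some $j_k\in\bbZ/\ell$ independent of $a$. Let $e_k$ be the topological Euler characteristic of $D_k\setminus\bigcup_{k'\neq k}D_{k'}$.

\begin{lemma}\label{lem:RR}
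In this situation, $s(W)=\sum_{k:\,j_k\neq0}e_k\,b_{j_k}$.
\end{lemma}

\begin{proof}
We may assume that $n\geq 1$. The logarithmic Hodge--de Rham spectral sequence degenerates and gives
\[
\Gr^p_FH^{p+q}(W)_a\simeq H^q\big(Z,\Omega^p_Z(\log D)\otimes L_a\big);
\]
see \cite[\S3]{EV}. Moreover $c_1(L_a)=-\sum_k\langle j_ka/\ell\rangle D_k$ in rational cohomology. Define
\[
P(a)=\sum_{i,p}(-1)^i\,p\,\dim\Gr^p_FH^i(W)_a=\sum_p(-1)^p\,p\,\chi\big(Z,\Omega_Z^p(\log D)\otimes L_a\big).
\]
Let $x_1,\dots,x_n$ be the Chern roots of $T=T_Z(-\log D)$. Differentiating $\prod_i(1+ye^{-x_i})$ at $y=-1$ yields
\[
\sum_p(-1)^p\,p\,\ch\big(\Omega^p_Z(\log D)\big)=-\sum_ie^{-x_i}\prod_{i'\neq i}(1-e^{-x_{i'}}).
\]
The right-hand side is $-c_{n-1}(T)$ plus a class of top degree. By Hirzebruch--Riemann--Roch there is a constant $\kappa$, independent of $a$, such that
\[
P(a)=\kappa-\int_Zc_1(L_a)\,c_{n-1}(T)=\kappa+\sum_ke_k\Big\langle\frac{j_ka}{\ell}\Big\rangle .
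\]
Here we used $\int_{D_k}c_{n-1}(T)=e_k$. This is the logarithmic Gauss--Bonnet formula, since $T|_{D_k}$ is an extension of the logarithmic tangent bundle of $D_k$ by $\cO_{D_k}$.

Complex conjugation gives $h^{p,q}(H^i(W)_a)=h^{q,p}(H^i(W)_{-a})$. Therefore
\[
\sum_i(-1)^i\sgn_\ell(H^i(W))(a)=P(a)-P(-a)=\sum_{k:\,j_k\neq 0}e_k\,b_{j_k}(a).
\]
Poincar\'e duality changes the signs of both $a$ and $p-q$. As signatures are odd functions, the left-hand side equals $s(W)(a)$.
\end{proof}

\begin{proposition}\label{prop:all}
For every variety $W$ with an automorphism $\sigma$ of finite order, $s(W)\in\St_\ell$.
\end{proposition}

\begin{proof}
The eigenspaces which occur in \eqref{eq:sgn} are fixed by $\sigma^\ell$. So we may replace $W$ by $W/\langle\sigma^\ell\rangle$ and assume that $\sigma^\ell=1$. The fixed locus of $\sigma$ contributes zero. Its complement can be stratified by smooth stable subvarieties of pure dimension, on which the action is free. By Lemma~\ref{lem:RR}, $s(W)$ is a $\bbZ$-linear combination of the $b_j$. It takes integer values by definition.
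\end{proof}

\subsection*{Item (i)}
The first assertion is a special case of Proposition~\ref{prop:all}. If $Y$ has level one, then $H^{2i}(Y)$ is of type $(i,i)$ and has zero signature. Hence $s(Y)=-\sgn_\ell(\bJ(Y),\sigma)$.

\subsection*{Item (ii)}
Pull the family back along an arc $(C,c)$. By resolution of singularities, it extends to a projective family over $C$ with smooth total space, whose fiber $\sum m_iE_i$ over $c$ has simple normal crossings. We use the formula of Denef--Loeser for nearby cycles; see \cite{DL}, and \cite[Prop.~3.17]{GLM} for its version relative to the special fiber. It gives the equality
\begin{equation}\label{eq:DL}
\sum_i(-1)^i[H^i_{\lim}]=\sum_{I\neq\emptyset}(1-\bbL)^{|I|-1}\sum_i(-1)^i\big[H^i_c(\widetilde E_I^\circ)\big]
\end{equation}
in the Grothendieck ring of Hodge structures with an automorphism of finite order. Here $E_I^\circ$ is the set of points lying on exactly the components indexed by $I$, and $\widetilde E^\circ_I\to E^\circ_I$ is a cyclic \'etale cover of degree $\gcd(m_i:i\in I)$, with its canonical deck transformation. The orientation convention for the monodromy does not matter, because inverting an automorphism changes only the sign of its signature.

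The signature vanishes on multiples of $1-\bbL$. So \eqref{eq:DL} and Proposition~\ref{prop:all} give
\[
\sum_i(-1)^i\sgn_\ell(H^i_{\lim})=\sum_is(\widetilde E^\circ_{\{i\}})\in\St_\ell .
\]
For a family $\cY$ of level one, $H^{2i}_{\lim}$ is of type $(i,i)$. The left-hand side is then minus the signature of the limit of $H^1(\bJ(\cY))$. Thus $\bJ(\cY)$ satisfies the Stickelberger condition. Signatures are additive under products and invariant under isogeny, so the same holds for virtual intermediate Jacobians.

\subsection*{Item (iii)}
Necessity follows from (i). For the converse, note that $H^1(A,\bbQ)$ has dimension one over $\bbQ(\zeta)$, so that $f=\sgn_\ell(A,\sigma)$ is a CM type. Assume that $f\in\St_\ell$. Using $b_{-j}=-b_j$ and Lemma~\ref{lem:index}, we can write
\[
f=b_{j_0}+\dots+b_{j_{n+1}},
\]
where the $j_k$ are integers prime to $\ell$ with $\sum j_k=0$. The number of terms is odd, since $f$ has odd values, and it is not $1$. Hence $n$ is odd and $n\geq 1$.

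Consider the lattices
\[
M=\Big\{u\in\bbZ^{n+2}:\sum u_k=0\Big\}\ \subset\ M'=M+\bbZ\cdot\frac1\ell(j_0,\dots,j_{n+1}).
\]
Let $\mathbb T'\to\mathbb T$ be the corresponding isogeny of tori, of degree $\ell$, and let $\tau$ generate its kernel. The torus $\mathbb T$ is the open orbit of $\bbP^{n+1}$. Let $U\subset\mathbb T$ be the hyperplane $\sum z_k=0$, and let $W\subset\mathbb T'$ be its preimage. Thus $U$ is the complement of $n+2$ hyperplanes in general position in $\bbP^n$, and $W$ is obtained by extracting an $\ell$-th root of $\prod z_k^{j_k}$.

The Newton polytope of $W$ is a simplex. For each proper face $F$, the lattices $M$ and $M'$ have the same intersection $M_F$ with the direction space of $F$. Indeed, vectors in that space have a vanishing coordinate, and no $j_k$ is divisible by $\ell$.

Choose a smooth projective toric compactification of $\mathbb T'$ whose fan refines the normal fan of the simplex. Let $Y$ be the closure of $W$. The automorphism $\tau$ extends to $Y$. A boundary orbit $O$ determines a proper face $F$ and a surjection of tori $O\to\Hom(M_F,\bbC^*)$ with connected kernel. The scheme $Y\cap O$ is the preimage of the hyperplane $\sum_{k\in F}z_k=0$, which is empty if $F$ is a vertex. This description has three consequences:
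\begin{itemize}
\item[(a)] $Y$ is transverse to all the orbits, hence smooth;
\item[(b)] the Hodge--Euler characteristic of $Y\cap O$ is a polynomial in $\bbL$;
\item[(c)] $\tau$ acts on $Y\cap O$ through the connected kernel, hence trivially on its cohomology with compact supports.
\end{itemize}
The Hodge--Euler characteristic of $U$ is also a polynomial in $\bbL$. By (b), (c) and purity, $H^*(Y)^\tau$ has only types $(p,p)$.

By (c) we have $H^i(Y)_a\simeq H^i_c(W)_a$ for $a\in(\bbZ/\ell)^\times$. This vanishes for $i<n$ because $W$ is smooth and affine, and then for $i>n$ by Poincar\'e duality on $Y$. As $U$ has Euler characteristic $(-1)^n$, the space $H^n(Y)_a$ has dimension one. Let $(p,q)$ be its type. We apply Lemma~\ref{lem:RR} with $Z=\bbP^n$, where every $e_k$ equals $(-1)^{n-1}=1$. For a suitable generator $\tau$, the residues are $\langle j_ka/\ell\rangle$, and we obtain $q-p=f(a)$. After replacing $\tau$ by $\tau^{-1}$ we have $p-q=f(a)=\pm1$.

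So $Y$ has level one, and its odd cohomology lies in degree $n$. The Hodge structures $H^1(\bJ(Y),\bbQ)$ and $H^1(A,\bbQ)$ both have dimension one over $\bbQ(\zeta)$, with the same CM type. They are therefore equivariantly isomorphic. This completes the proof of Theorem~\ref{thm:main1}. \qed

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}

Fix an odd prime $\ell\leq 2g+1$ and put $r=r_\ell$. The plan is to choose a point of $\Ag$ with an action of $(\bbZ/\ell)^r$. Near this point, a covering whose degree has small $\ell$-adic valuation retains a large subgroup as local monodromy. The following lemma shows that a large subgroup contains an element which violates the Stickelberger condition.

\subsection{Subgroups on which the obstruction vanishes}
For $f\in\Lambda_\ell$ and $j\in\bbF_\ell^\times$, put $f_j(a)=f(j^{-1}a)$, and put $f_0=0$. If $f$ is the signature of an automorphism $\sigma$ of order $\ell$, then $f_j$ is the signature of $\sigma^j$. For $\gamma=(j_1,\dots,j_r)\in\bbF_\ell^r$, put $f_\gamma=\sum_if_{j_i}$.

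\begin{lemma}\label{lem:half}
Assume that $\ell\geq 23$. There is a CM type $f$ with the following property: if $E\subset\bbF_\ell^r$ is a linear subspace such that $f_\gamma\in\St_\ell$ for all $\gamma\in E$, then $\dim E\leq r/2$.
\end{lemma}

\begin{proof}
The finite group $Q=\Lambda_\ell/\St_\ell$ is non-zero. Let $\lambda_1,\dots,\lambda_r$ be the restrictions to $E$ of the coordinate forms. They span the dual of $E$.

Suppose first that a prime $q\neq\ell$ divides $|Q|$. Choose a non-zero homomorphism $\theta:Q\to\bbF_q$ and a CM type $f$ with $\theta(f)\neq0$. The function $j\mapsto\theta(f_j)$ on $\bbF_\ell$ is not constant, because it vanishes at $0$ and not at $1$. Fix a non-trivial character $\psi:\bbF_\ell\to\overline\bbF_q^\times$ and expand
\[
\theta(f_j)=\sum_{u\in\bbF_\ell}c_u\,\psi(uj).
\]
Then $c_u\neq0$ for some $u\neq0$. The hypothesis on $E$ gives $\sum_i\sum_uc_u\,\psi(u\lambda_i)=0$. Distinct characters of $E$ are linearly independent, so every non-zero $\lambda_i$ is proportional to a non-zero $\lambda_{i'}$ with $i'\neq i$. Hence the $\lambda_i$ span a space of dimension at most $r/2$.

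Suppose now that $Q$ is an $\ell$-group. The group $(\bbZ/\ell)^\times$ acts diagonalizably on $\Hom(\Lambda_\ell,\bbF_\ell)$. Its eigenspaces are the lines spanned by the functionals
\[
\theta_k(f)=\sum_{a=1}^{\ell-1}a^kf(a),\qquad k\ \text{odd},\quad 1\leq k\leq\ell-2.
\]
The subspace $\Hom(Q,\bbF_\ell)$ is stable and non-zero, so it contains some $\theta_k$. We claim that $k\neq1$. The element $2b_1-b_2\in\St_\ell$ equals $-1$ for $0<a<\ell/2$, and $+1$ for $\ell/2<a<\ell$. Therefore
\[
\theta_1(2b_1-b_2)=-\frac{\ell^2-1}{4}\neq0\quad\text{in }\bbF_\ell,
\]
which proves the claim.

Choose a CM type $f$ with $\theta_k(f)\neq0$. Since $\theta_k(f_j)=j^k\theta_k(f)$, the function $\sum_i\lambda_i^k$ vanishes on $E$. As $k<\ell$, it vanishes as a polynomial. Differentiating, we find $\sum_iu_i^{k-1}v_i=0$ for all $u,v\in\overline E=E\otimes\overline\bbF_\ell$. So the finite morphism $(u_i)\mapsto(u_i^{k-1})$ sends $\overline E$ into its orthogonal for the standard pairing. This gives $\dim E\leq r-\dim E$.
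\end{proof}

\subsection{Arcs through a point with automorphisms}\label{sub:arcs}
Let $f$ be a CM type and let $(B,\sigma)$ be as in Lemma~\ref{lem:ppav}. Choose a principally polarized abelian variety $B'$ of dimension $g-r(\ell-1)/2$, and put $A_0=B^r\times B'$. The group $G=\bbF_\ell^r$ acts on $A_0$ through the powers of $\sigma$ on the first $r$ factors. We have
\begin{equation}\label{eq:A0}
\sgn_\ell(A_0,\gamma)=f_\gamma\qquad\text{for }\gamma\in G.
\end{equation}

Let $\mathsf M$ be the moduli space of principally polarized abelian varieties of dimension $g$ with a full level $3$ structure. It is smooth of dimension $d=g(g+1)/2$, and carries a universal family $\cU$. Choose a point $x\in\mathsf M$ above $[A_0]$. By Serre's rigidity lemma, $G$ acts faithfully on $A_0[3]$. Through changes of level structure it then acts on $\cU\to\mathsf M$, fixing $x$ and inducing the given action on $\cU_x=A_0$.

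Let $V\subset\Ag$ be any dense open subset all of whose points have automorphism group $\{\pm1\}$, and let $\mathsf M_V$ be its preimage in $\mathsf M$. Since $G$ has odd order, it acts freely on $\mathsf M_V$. Thus $\cU/G$ is a principally polarized abelian scheme over $\mathsf M_V/G$.

We need a chart at $x$ in which the complement of $\mathsf M_V$ lies in the coordinate hyperplanes. Choose algebraic local coordinates $x_1,\dots,x_d$ centered at $x$ which are eigenfunctions for $G$. Choose a non-zero function $h$, regular near $x$, vanishing on $\mathsf M\setminus\mathsf M_V$. Let $(m_1,\dots,m_d)$ be the lexicographically smallest exponent in the Taylor series of $h$, and fix an integer $R>\sum m_i$. Make the substitution
\[
x_d=y_d,\qquad x_i=y_i\,x_{i+1}^R\quad(1\leq i<d).
\]
Every other monomial of $h$ becomes $\prod x_i^{m_i}$ times a non-constant monomial in the $y_i$. So $h$ becomes a monomial times a unit. For a small punctured disc $\Delta^*$, the coordinates $y_i$ therefore give an equivariant open embedding
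\[
P=(\Delta^*)^d\hookrightarrow\mathsf M_V .
\]
It extends to a holomorphic map from the polydisc to $\mathsf M$, which sends $0$ to $x$. The group $G$ acts diagonally and freely on $P$. Regarding $G$ as a subgroup of $(\bbC^*)^d$, we have
\[
\Pi:=\pi_1(P/G)=\{\mu\in\bbQ^d:\exp(2\pi i\mu)\in G\}.
\]
Write $\gamma(\mu)\in G$ for the image of $\mu\in\Pi$. If all the coordinates of $\mu$ are positive, then
\[
\alpha_\mu:t\longmapsto(t^{\mu_1},\dots,t^{\mu_d})
\]
is a well-defined holomorphic map from a small punctured disc to $P/G$, which sends the standard loop to $\mu$. The $x_i$ are algebraic coordinates, so $\alpha_\mu$ is given by algebraic functions of $t$. It is thus the germ of an arc in $\mathsf M_V/G$. We denote by $\overline\alpha_\mu$ the induced arc in $V$.

\begin{lemma}\label{lem:lift}
Let $\cA\to S$ be a principally polarized abelian scheme of relative dimension $g$, such that $\cA^m$ satisfies the Stickelberger condition. If $\overline\alpha_\mu$ lifts to the germ of an arc in $S$, then $mf_{\gamma(\mu)}\in\St_\ell$.
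\end{lemma}

\begin{proof}
The pullbacks of $\cA$ and of $\cU/G$ to the punctured disc have the same classifying map, with values in $V$. The polarized isomorphisms between their fibers form an \'etale double cover of the punctured disc. The two families therefore become isomorphic after replacing $t$ by $t^2$, that is, $\mu$ by $2\mu$.

Put $\gamma=\gamma(2\mu)$. After the substitution $t=s^\ell$, the map $\alpha_{2\mu}$ lifts to a holomorphic map from a full disc to $\mathsf M$. This lift sends $0$ to $x$, and intertwines $s\mapsto\zeta s$ with $\gamma$. Hence the limit Hodge structure of $\cU/G$ along $\alpha_{2\mu}$ is $H^1(A_0,\bbQ)$, with monodromy $\gamma^{\pm1}$. By \eqref{eq:A0}, the Stickelberger condition gives $mf_\gamma\in\St_\ell$. Finally $f_{\gamma(\mu)}(a)=f_\gamma(2a)$, and $\St_\ell$ is stable under $a\mapsto 2a$.
\end{proof}

\subsection{Conclusion}
Let $\cA\to S$ be as in Theorem~\ref{thm:main2}. Assume that $23\leq\ell\leq 2g+1$, and take for $f$ the CM type of Lemma~\ref{lem:half}. Choose $V$ so small that $S$ is finite \'etale of degree $D$ over it.

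The pullback of $S$ to $P/G$ is a covering of degree $D$. The degrees of its connected components add up to $D$, so one of these degrees has $\ell$-adic valuation at most $v_\ell(D)$. Let $\Pi'\subset\Pi$ be the corresponding subgroup, and let $E\subset G$ be its image. The index of $E$ divides that of $\Pi'$, whence
\begin{equation}\label{eq:codim}
r-\dim E\leq v_\ell(D).
\end{equation}

Let $\gamma\in E$. Since $\Pi'\cap\bbZ^d$ has finite index in $\bbZ^d$, we can write $\gamma=\gamma(\mu)$ for some $\mu\in\Pi'$ with positive coordinates. Then $\alpha_\mu$ lifts to the chosen component, so $\overline\alpha_\mu$ lifts to $S$. The lift is again algebraic, because $S$ is finite over $V$. Lemma~\ref{lem:lift} shows that $f_\gamma\in\St_\ell$.

Lemma~\ref{lem:half} now gives $\dim E\leq r/2$. By \eqref{eq:codim} we obtain $v_\ell(D)\geq\lceil r/2\rceil$. This holds for every prime $\ell$ with $23\leq\ell\leq 2g+1$, so $N_g$ divides $D$. \qed

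\section{Remaining proofs}

\subsection*{Proof of Theorem~\ref{thm:Torelli}}
Let $\ell\leq 2g+1$ be an odd prime and $f$ any CM type. We use the construction of \S\ref{sub:arcs}. Choose $V$ so small that, over $V$, the variety $S$ is open and fiberwise dense in a smooth projective family $\overline S\to V$ with rationally connected fibers. Choose $\mu\in\Pi$ with positive coordinates and $\gamma(\mu)=(1,0,\dots,0)$. Let $C\setminus\{c\}\to V$ be an arc with germ $\overline\alpha_\mu$.

By Graber--Harris--Starr \cite{GHS}, the pullback of $\overline S$ to $C\setminus\{c\}$ has a section. By Koll\'ar--Miyaoka--Mori \cite{KMM}, it then has a section through any prescribed point of a fiber. We choose this point in $S$. After shrinking $C$ around $c$, the section is an arc in $S$ which lifts $\overline\alpha_\mu$. Lemma~\ref{lem:lift} gives $mf\in\St_\ell$.

The CM types generate $\Lambda_\ell$, so $m$ annihilates $\Lambda_\ell/\St_\ell$. The last assertion is the case $m=1$, $\ell=23$, combined with Theorem~\ref{thm:main1}(ii). \qed

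\subsection*{Proof of Proposition~\ref{prop:SOD}}
Fix $\ell$ and an arc in $S$. For a variation $\bbV$, write $s(\bbV)$ for the signature of its limit. Passing to the limit is exact, so
\[
s(\bbV^1(\cT))-s(\bbV^0(\cT))=s(\bbV^1(\cY))-s(\bbV^0(\cY))-\sum_i\big(s(\bbV^1(\cZ_i))-s(\bbV^0(\cZ_i))\big).
\]
The right-hand side lies in $\St_\ell$ by the first assertion of Theorem~\ref{thm:main1}(ii), which has no hypothesis on the level. The variation $\bbV^0(\cT)$ is of type $(0,0)$, so its limit has zero signature. Hence $s(\bbV^1(\cT))\in\St_\ell$. \qed

\subsection*{Proof of Proposition~\ref{prop:quadratic}}
Let $\chi$ be the Legendre symbol modulo $\ell$, which is an odd character, and let $h$ be the class number of $\bbQ(\sqrt{-\ell})$. Dirichlet's formula states that $B_{1,\chi}=-h$. Therefore
\[
\frac12\sum_{a=1}^{\ell-1}\chi(a)\,b_j(a)=\chi(j)B_{1,\chi}=-\chi(j)\,h .
\]
It follows that $h$ divides $\frac12\sum_a\chi(a)f(a)$ for every $f\in\St_\ell$.

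The variety $Y$ has level one, and its odd cohomology lies in degree $2n+1$. By Theorem~\ref{thm:main1}(i) we may take $f(a)=r(a)-r(-a)$. For this function, $\frac12\sum_a\chi(a)f(a)=\sum_a\chi(a)r(a)$. \qed

\end{document}
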